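\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Frob}{\mathrm F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Finite-Sample Inference for Canonical Directions\\ without an Eigengap}
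\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coefficients of a canonical direction are used to decide which variables link two data views. Existing tests for them are asymptotic and require the leading population canonical correlation to be separated from the others. For Gaussian data of total dimension $d$, we construct a test that keeps its level for every positive definite covariance matrix, every number $n\ge d+2$ of paired observations, and any numbers of unpaired observations. The test uses the classical minimum distance statistic, after checking that the two largest sample correlations differ by a fixed multiple of $(n-d)^{-1/2}$ on Fisher's scale. The multiple does not depend on the dimension. When the population gap is of larger order than $\sqrt{d/n}$, the test attains the optimal local power for partially paired data. It also remains powerful in settings with proportional dimension, and in settings where the gap barely exceeds $n^{-1/2}$, below which no valid test has power. Inverting it gives finite-sample confidence sets for ratios of coefficients. The same argument calibrates the likelihood ratio test for a principal component loading. The proofs combine a reflection symmetry, Gaussian isoperimetry, and a dimension-free bound on how far sampling noise can split a tie.
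\end{abstract}

\section{Introduction}

Canonical correlation analysis (CCA) summarizes the dependence between two data views by pairs of linear combinations \citep{Hot}. In applications, the coefficients of the first pair are read as evidence about which variables drive the association. These coefficients are often unstable, notably in brain--behavior studies, where correlations are weak \citep{Hel}. A test for a coefficient is thus most needed when it is unclear whether the leading direction is well determined.

\citet{TL} recently proposed a Wald test that also uses unpaired observations of either view. They prove a $\chi_1^2$ limit for Gaussian data when $d=o(n)$, the covariance matrix is well conditioned, and the eigengap $\lambda_1^2-\lambda_2^2$ is bounded below. The last condition cannot be dropped. Near a tie, the nominal $5\%$ Wald test rejects a true hypothesis about $53\%$ of the time, even with two variables per view (Section~\ref{sec:ties}).

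Formally, let $u_1\in\R^p$ be the leading canonical direction of the first view, and fix $c\in\R^p\setminus\{0\}$. We test $c^\top u_1=0$, so that $c=e_j$ gives a single coefficient. We ask whether one test can have level $\alpha$ for all covariance matrices and sample sizes, and yet lose no power where the Wald test is justified. There are two obstacles. First, the null hypothesis is a hypersurface whose dimension is of order $d^2$ and whose curvature is unbounded near ties. Second, the leading sample direction may be unrelated to $u_1$, and operator-norm perturbation bounds exclude this only for gaps of order $\sqrt{d/n}$ or more.

\paragraph{Contributions.}
First, we give a test with finite-sample level and no condition on the eigengap, the rank, the conditioning, or the growth of the dimension (Theorem~\ref{thm:level}). Second, we show that it is asymptotically efficient in a regime that contains that of \citet{TL} and allows vanishing correlations and gaps (Theorem~\ref{thm:eff}). Third, we show that it has power outside this regime, at a rate that we complement with a lower bound (Theorem~\ref{thm:rate} and Proposition~\ref{prop:lower}). We also extend the method to principal components (Theorem~\ref{thm:pca}). To our knowledge, no earlier test for such coefficients is both valid in finite samples for all Gaussian covariances and efficient.

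\paragraph{Inference for CCA.}
The fixed-dimensional theory is classical \citep{Hsu,A99}. In proportional dimension, \citet{BHPZ} locate the sample correlations, and \citet{BG} and \citet{PZH} study the angles between sample and population directions. \citet{Laha} treat sparse directions, and \citet{KL} use the bootstrap. The variance formula that we use is due to \citet{TL}. So is the use of a reflection symmetry, with which they center the remainder of a Taylor expansion. We apply the symmetry to the estimator itself.

\paragraph{Eigenvectors with small gaps.}
\citet{KLN} use Gaussian concentration to estimate linear forms of principal components efficiently. \citet{CWC} and \citet{Agt} give approximate confidence intervals in low-rank models with small gaps. Their guarantees need lower bounds on the population signal and gap that involve the rank and logarithmic factors. \citet{PRV} study tests that survive vanishing gaps in fixed dimension, for hypotheses that specify the whole eigenvector. Our hypothesis leaves the rest of the vector unknown.

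\paragraph{Finite-sample and identification-robust inference.}
\citet{AM} bound minimum distance statistics through the curvature of the null set, and \citet{BN} give cases in which the usual critical value stays valid for a curved null. \citet{KBW} turn median unbiasedness into confidence intervals by sample splitting, at some cost in length. We turn it into a test by isoperimetry, with no curvature bound and no splitting.

\section{Setup and background}

\subsection{Preliminaries}
We observe $n$ pairs $Z_i=(X_i^\top,Y_i^\top)^\top\sim N(0,\Sigma)$, together with $N_X$ vectors $X_i^U\sim N(0,\Sigma_X)$ and $N_Y$ vectors $Y_i^U\sim N(0,\Sigma_Y)$, all independent. The views have dimensions $p$ and $q$, and $d=p+q$. The only standing conditions are
\[
\Sigma\succ0,\qquad p,q\ge2,\qquad \nu:=n-d-1\ge1 .
\]
Put $A_Z=\hS=n^{-1}\sum_iZ_iZ_i^\top$ and $t_Z=1$. For $W=X,Y$, put
\[
A_W=n^{-1}\sum_iW_i^U(W_i^U)^\top,\qquad t_W=N_W/n,\qquad \gamma_W=t_W/(1+t_W).
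\]
A symmetric $d\times d$ matrix $H$ has blocks $H_X,H_{XY},H_Y$, and we set $H_Z=H$. Thus $\E A_W=t_W\Sigma_W$. Sums over $W$ run over $Z,X,Y$ unless stated otherwise.

For $S\succ0$, let $\lambda_1(S)\ge\lambda_2(S)\ge\cdots$ be the canonical correlations, set to zero beyond index $\min(p,q)$. Complete the canonical directions to an $S_X$-orthonormal basis $(u_\ell)$ and an $S_Y$-orthonormal basis $(v_\ell)$. In \emph{canonical coordinates} for $S$, these are the standard bases. Define
\[
\theta_\ell(S)=\artanh\lambda_\ell(S),\qquad g(S)=\theta_1(S)-\theta_2(S),\qquad \delta(S)=1-e^{-2g(S)} .
\]
Unless another matrix is specified, an omitted argument is $\Sigma$. The null hypothesis is
\[
\mathcal H_c=\{S\succ0:\ c^\top u=0\text{ for some leading $X$-side direction $u$ of }S\}.
\]
It contains every $S$ with $g(S)=0$. The $Y$ side is treated by exchanging the views.

Let $J=\diag(I_p,-I_q)$. For $\ell\le\min(p,q)$, the $\ell$-th largest eigenvalue of the pencil $(S,JSJ)$ is $e^{2\theta_\ell(S)}$. The min--max principle therefore gives
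\begin{equation}\label{eq:lip}
aS\preceq S'\preceq bS\quad\Longrightarrow\quad|\theta_\ell(S')-\theta_\ell(S)|\le\tfrac12\log(b/a).
\end{equation}
We use the inner products
\[
\langle H,K\rangle_S=\tfrac12\tr(S^{-1}HS^{-1}K),\qquad \langle H,K\rangle_{S,t}=\sum_Wt_W\langle H_W,K_W\rangle_{S_W},
\]
their norms, and $\|H\|_{S,\op}=\|S^{-1/2}HS^{-1/2}\|_{\op}$. The second inner product is $1/n$ times the Fisher information of all the data. These norms are nonincreasing in $S$, and they satisfy $\|H\|_{S,\op}\le\sqrt2\|H\|_S$ and $\|H_W\|_{S_W}\le\|H\|_S$. We write $|\cdot|$ for the Euclidean norm, $\mathcal W_p(k)$ for the $p\times p$ Wishart law with $k$ degrees of freedom and identity scale, and $z=\Phi^{-1}(1-\alpha/2)$.

\subsection{Near ties and reflection symmetry}\label{sec:ties}
To see why the gap matters, take $p=q=2$, no unpaired data, and a true null with $\lambda_2\in(0,1)$ fixed and $0<g=o(n^{-1/2})$. This model is asymptotically indistinguishable from a tie. At a tie, $\sqrt n\{\theta_\ell(\hS)-\theta_2\}$ and the sample directions behave as the eigenvalues and eigenvectors of a $2\times2$ Gaussian orthogonal matrix ensemble \citep[cf.][]{Hsu}. The Wald statistic then converges to $4Q\tan^2\phi$, where $Q\sim\chi_2^2$ and $\phi$ is an independent uniform angle. This exceeds $z^2$ with probability $2e^{z^2/8}\{1-\Phi(z/2)\}$, which is $0.53$ for $\alpha=0.05$.

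Our test rests on the following idea. Fix a leading pair and use canonical coordinates for $\Sigma$. Then $X=(\xi,X_-)$ and $Y=(\eta,Y_-)$, where $(\xi,\eta)$ is independent of $(X_-,Y_-)$. Orient an estimated direction $\widehat u$ so that its coefficient on $\xi$ is positive. Changing the sign of $(\xi,\eta)$ preserves the law of the data, and under the null it changes the sign of $c^\top\widehat u$. By isoperimetry, a Gaussian vector is at least as close, in distribution, to the zero set of a continuous odd function as to a hyperplane through the origin. This is the source of the classical critical value.

The argument fails where the coefficient on $\xi$ vanishes, since the orientation jumps there. That set depends on the unknown $u_1$. The next proposition lets us exclude it using the sample gap alone. Let $\hS_-$ be the sample covariance matrix of $(X_-,Y)$, and for $0<\beta<1$ put
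\begin{equation}\label{eq:gbeta}
g_\beta=\frac6{\sqrt\nu}+4\arcosh\bigl(\beta^{-1/(2\nu)}\bigr).
\end{equation}
If $\log(1/\beta)=o(\nu)$, then $g_\beta\sim\{6+4\sqrt{\log(1/\beta)}\}/\sqrt\nu$.

\begin{proposition}[Dimension-free gap bound]\label{prop:gap}
For every $\Sigma\succ0$,
\[
\Pr\{\theta_1(\hS_-)-\theta_2(\hS)>g_\beta\}\le\beta .
\]
If $\lambda_1=\lambda_2$, then also $\Pr\{g(\hS)>g_\beta\}\le\beta$.
\end{proposition}

Interlacing gives $\theta_2(\hS)\le\theta_1(\hS_-)\le\theta_1(\hS)$. The proposition places $\theta_1(\hS_-)$ near the lower end. So an isolated sample correlation disappears when the true leading variate is removed, whatever the number and size of the other correlations. Appendix~\ref{app:gap} gives the proof.

\section{Methods}

\subsection{One-step estimator}
Let $\tS$ be the result of one Fisher scoring step from $\hS$. It is the unique symmetric matrix whose residuals $M_W=A_W-t_W\tS_W$ satisfy
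\begin{equation}\label{eq:score}
\sum_W\langle B_W,M_W\rangle_{\hS_W}=0\qquad\text{for all symmetric }B .
\end{equation}
In canonical coordinates for $\hS$, with $\widehat\Lambda=\hS_{XY}$, this reads
\begin{equation}\label{eq:onestep}
\tS=\hS+\hS\diag(M_X,M_Y)\hS,\qquad
\begin{aligned}M_X+\gamma_X\widehat\Lambda M_Y\widehat\Lambda^\top&=D_X,\\ M_Y+\gamma_Y\widehat\Lambda^\top M_X\widehat\Lambda&=D_Y,\end{aligned}
\end{equation}
where $D_W=(A_W-t_W\hS_W)/(1+t_W)$ is the pooled minus the paired marginal covariance. Since $\widehat\Lambda$ is diagonal, the equations are solved entry by entry. Our estimator is $\widetilde u=u_1(\tS)$. Its linearization at $\hS$ is the estimator of \citet{TL}.

The weights in \eqref{eq:score} are estimated. To account for this, we use the observable discrepancy $\hk=\hk_1+\hk_2$, where
\[
\hk_1=\sum_W\|M_W\|_{\hS_W,\op},\qquad \hk_2=\sum_{W=X,Y}\frac{\widehat e_W}{\sqrt{1+t_W}},\qquad
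\widehat e_W=\bigl\|(\hS_W^{-1/2}A_W\hS_W^{-1/2})^{1/2}-\sqrt{t_W}\,I\bigr\|_{\op}.
\]
Without unpaired data, $\tS=\hS$ and $\hk=0$.

\subsection{Test statistic and critical value}
We use the minimum distance statistic
\[
T_c=\inf\{\|S-\tS\|_{\tS,t}:S\in\mathcal H_c\}.
\]
Its reference law is an analogue of Student's. For independent $\zeta\sim N(0,1)$ and $E\sim\mathcal W_2(\nu+3)$, let
\[
\bar F_\nu(r)=\Pr\bigl\{|\zeta|>r\sqrt{\lambda_{\min}(E)}\bigr\},
\]
where $\lambda_{\min}$ is the smallest eigenvalue. As $\nu\to\infty$, $\bar F_\nu(x/\sqrt\nu)\to2\{1-\Phi(x)\}$. Given $r>0$, the critical value is
\begin{equation}\label{eq:rho}
\varrho=re^{5r}\,\frac{1+3\hk}{1-\hk}.
\end{equation}
Without unpaired data one may take $\varrho=r+r^2$ instead. With $S_s=\hS+s(\tS-\hS)$, the gap check is the event
\begin{equation}\label{eq:screen}
\mathcal S=\Bigl\{\hk<1,\quad\varrho\le\tfrac14,\quad\min_{0\le s\le1}g(S_s)>g_\beta+3\varrho\Bigr\}.
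\end{equation}
Since $S_s\succeq(1-\hk)\hS$, every $S_s$ is positive definite when $\hk<1$.

\begin{algorithm}[ht]
\caption{Level-$\alpha$ test of $\mathcal H_c$}\label{alg}
\begin{algorithmic}[1]
\Require Paired and unpaired observations, a vector $c$, and $0<\beta<\alpha<1$.
\State Compute $\hS$, then $\tS$ from \eqref{eq:onestep}, and $\hk$.
\State Solve $\bar F_\nu(r)=\alpha-\beta$, and compute $g_\beta$ and $\varrho$ from \eqref{eq:gbeta} and \eqref{eq:rho}.
\State Reject if $\mathcal S$ holds and $T_c>\varrho$.
\end{algorithmic}
\end{algorithm}

The minimization in $T_c$ can be avoided. For $g(S)>0$, define $\sigma_c^2(S)=\sum_{\ell=2}^p(c^\top u_\ell)^2\tau_\ell^2$, where all quantities are evaluated at $S$ and
\begin{equation}\label{eq:tau}
\tau_\ell^2=\frac{1-\lambda_1^2}{(\lambda_1^2-\lambda_\ell^2)^2}\left\{\lambda_1^2+\lambda_\ell^2-2\lambda_1^2\lambda_\ell^2-\frac{(1-\lambda_1^2)\lambda_\ell^2(\gamma_X\lambda_\ell^2+\gamma_Y\lambda_1^2-2\gamma_X\gamma_Y\lambda_1^2\lambda_\ell^2)}{1-\gamma_X\gamma_Y\lambda_1^2\lambda_\ell^2}\right\}.
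\end{equation}
This is the variance found by \citet{TL}. Write $\widetilde\sigma_c=\sigma_c(\tS)$ and $\widetilde\delta=\delta(\tS)$.

\begin{proposition}[Wald form]\label{prop:wald}
Suppose $\tS\succ0$ and $0<\varrho\le\widetilde\delta/29$. If
\begin{equation}\label{eq:wald}
|c^\top\widetilde u|>\varrho\,\widetilde\sigma_c\,(1+64\varrho/\widetilde\delta),
\end{equation}
then $T_c>\varrho$. If $|c^\top\widetilde u|\le\varrho\,\widetilde\sigma_c(1-64\varrho/\widetilde\delta)$, then $T_c\le\varrho$.
\end{proposition}

Theorems~\ref{thm:level}, \ref{thm:eff} and \ref{thm:rate} also hold for the closed-form test that rejects when $\mathcal S$, $\varrho\le\widetilde\delta/29$ and \eqref{eq:wald} all hold.

\subsection{Finite-sample and asymptotic analysis}

\begin{theorem}[Finite-sample level]\label{thm:level}
Let $\Sigma\succ0$, $n\ge d+2$, $N_X,N_Y\ge0$, $r>0$ and $0<\beta<1$ be arbitrary. Let $u$ be a leading $X$-side direction of $\Sigma$, and let $c_1,\dots,c_k$ be nonzero vectors with $c_i^\top u=0$. Then
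\[
\Pr\Bigl(\mathcal S\cap\bigl\{\max_{i\le k}T_{c_i}>\varrho\bigr\}\Bigr)\le k\bar F_\nu(r)+\beta .
\]
If $\lambda_1=\lambda_2$, then $\Pr(\mathcal S)\le\beta$. In particular, Algorithm~\ref{alg} rejects with probability at most $\alpha$ at every $\Sigma\in\mathcal H_c$.
\end{theorem}

Taking $\bar F_\nu(r)=(\alpha-\beta)/p$ controls the familywise error over all $p$ coefficients, with one gap check. The theorem also gives confidence sets of the type of \citet{Fie}. For linearly independent $c,c'$, let
\[
\mathcal C=\{x\in\R:\text{Algorithm~\ref{alg} does not reject }\mathcal H_{c-xc'}\}.
\]
Whenever $c'^\top u_1\ne0$, this set covers $x_0=c^\top u_1/c'^\top u_1$ with probability at least $1-\alpha$. It is the whole line when $\mathcal S$ fails. Any valid confidence set for such a ratio must sometimes be unbounded \citep{GH,Duf}.

We now turn to power. The level $\alpha$ is fixed, and everything else may depend on $n$. Put $\|c\|_*=(c^\top\Sigma_X^{-1}c)^{1/2}$.

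\begin{assumption}\label{ass}
$\limsup\lambda_1<1$, $\beta\le\alpha/2$, and $\log(1/\beta)=o(ng^2)$.
\end{assumption}

\begin{theorem}[Efficiency]\label{thm:eff}
Suppose Assumption~\ref{ass} holds, $\beta\to0$, and $g\sqrt{n/d}\to\infty$. Let $N_X,N_Y$ be arbitrary, and put $\pi(\mu)=\Pr\{|N(\mu,1)|>z\}$.
\begin{enumerate}
\item[(i)] If $\sqrt n|c^\top u_1|/\sigma_c\to\mu<\infty$, the rejection probability of Algorithm~\ref{alg} tends to $\pi(\mu)$.
\item[(ii)] If $c^\top u_1=0$, then for each $\mu$ there are two contiguous sequences of alternatives as in (i) on which the average power of any level-$\alpha$ test is at most $\pi(\mu)+o(1)$.
\item[(iii)] If $\liminf|c'^\top u_1|/\|c'\|_*>0$, the diameter of $\mathcal C$ is $\{1+o_p(1)\}\,2z\sigma_{c-x_0c'}/(\sqrt n|c'^\top u_1|)$.
\end{enumerate}
\end{theorem}

If $d\to\infty$, the choice $\beta=\alpha/d$ always meets these conditions. Under the null and the assumptions of \citet{TL}, the proof shows that our test and theirs agree with probability tending to one.

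\subsection{How small can the gap be?}
The gap check does not involve $\sqrt{d/n}$, so the test is informative beyond the range of Theorem~\ref{thm:eff}.

\begin{theorem}[Small gaps and proportional dimension]\label{thm:rate}
Suppose Assumption~\ref{ass} holds and $\limsup d/n<1$. Suppose also that for some constant $a>0$,
\begin{equation}\label{eq:visible}
\Pr\{g(\hS)\ge ag\}\to1 .
\end{equation}
Then Algorithm~\ref{alg}, applied to the paired sample, has power tending to one whenever $\sqrt n\,g\,|c^\top u_1|/\|c\|_*\to\infty$. Condition \eqref{eq:visible} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $d=o(n)$ and $\liminf(\lambda_2-\lambda_3)>0$.
\item[(b)] $p/n\to y_1>0$, $q/n\to y_2>0$, the nonzero correlations are fixed in number and value, $\lambda_1>\lambda_2$, and $\lambda_1^4>y_1y_2/\{(1-y_1)(1-y_2)\}$.
\end{enumerate}
\end{theorem}

In case (a) with fixed $\beta$, $\sqrt ng$ may diverge arbitrarily slowly. In case (b), the test detects effects at the rate $n^{-1/2}$ although the sample direction is inconsistent.

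\begin{proposition}[Lower bound]\label{prop:lower}
Suppose $\lambda_1\le1-a$ and $c^\top u_1\ne0$. For any $N_X,N_Y$, every level-$\alpha$ test of $\mathcal H_c$ has power at most
\[
\alpha+C_a\sqrt n\,g\,|c^\top u_1|\big/\{(c^\top u_1)^2+(c^\top u_2)^2\}^{1/2}
\]
at $\Sigma$, where $C_a$ depends only on $a>0$.
\end{proposition}

Thus no valid test has nontrivial power when $g=o(n^{-1/2})$. Moreover, the rate in Theorem~\ref{thm:rate} is optimal when $|c^\top u_2|$ is of order $\|c\|_*$.

\subsection{Test for the leading principal component}
For principal components the test is simpler. Let $\hS$ be the sample covariance matrix of $n\ge p\ge2$ independent $N(0,\Sigma)$ vectors in $\R^p$. Let $l_1(S)\ge l_2(S)\ge\cdots$ denote eigenvalues, and put $G(S)=\frac12\log\{l_1(S)/l_2(S)\}$. For a unit vector $c$, define
\[
D_\tau=I+(\tau-1)cc^\top,\qquad T=\inf_{\tau\ge1}G(D_\tau\hS D_\tau).
\]
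The likelihood ratio statistic for the hypothesis below is $2n\log\cosh T$.

\begin{theorem}[Leading principal component]\label{thm:pca}
Suppose $\Sigma\succ0$ has a leading eigenvector orthogonal to $c$. Let $0<\beta<\alpha<1$, and let $r\sqrt{n-p+1}$ be the upper $(\alpha-\beta)/2$ quantile of Student's law with $n-p+1$ degrees of freedom. Then
\[
\Pr\bigl\{T>r,\ \ G(\hS)>r/2+\arcosh(\beta^{-1/(n-1)})\bigr\}\le\alpha .
\]
\end{theorem}

For $\alpha=0.05$, $\beta=0.005$ and $p\ll n$, the two thresholds are about $2.0/\sqrt n$ and $4.3/\sqrt n$.

\section{Discussion}
For tests on the leading canonical direction, the population eigengap assumption can be replaced by a check on the data. The resulting level is valid in finite samples, and there is no first-order loss of power in the regular regime.

Several limitations remain. The constants for CCA are conservative. With $\alpha=0.05$, $\beta=0.005$ and $d\ll n$, the check requires a gap of about $21/\sqrt n$. The factor involving $\hk$ can outweigh the gain from unpaired data unless $d/n$ is small. We prove the optimal constant in the power only when $g\gg\sqrt{d/n}$. Our confidence sets concern ratios of coefficients, and do not cover coefficients under the normalization $u^\top\Sigma_Xu=1$. Finally, both halves of the proof use Gaussianity, and a finite-sample result for other laws would need different tools.

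\appendix
\section{Technical lemmas and derivations}

\subsection{Probabilistic tools}

\begin{lemma}[Zeros of odd functions]\label{lem:odd}
Let $\omega$ be standard Gaussian in a Euclidean space. Let $f$ be continuous and odd on an open set $\mathcal O=-\mathcal O$. The probability that the closed ball of radius $x$ about $\omega$ lies in $\mathcal O$ and contains no zero of $f$ is at most $2\{1-\Phi(x)\}$.
\end{lemma}
\begin{proof}
The sets $\mathcal O_\pm=\{\pm f>0\}$ are disjoint reflections of each other, so each has measure at most $1/2$. The ball is connected, so it must lie in one of them. The Gaussian isoperimetric inequality \citep{Bor,ST} states that the closed $x$-neighborhood of a set of measure at least $1/2$ has measure at least $\Phi(x)$. Apply it to the complement of each of $\mathcal O_\pm$.
\end{proof}

\begin{lemma}[Wishart concentration]\label{lem:conc}
Suppose $|F(S)-F(S')|\le\log(b/a)$ whenever $0\prec aS\preceq S'\preceq bS$. Then for $x>0$,
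\[
\Pr\{F(\hS)\ge\E F(\hS)+x\}\le\cosh(x/4)^{-2\nu}.
\]
\end{lemma}
\begin{proof}
We follow the method of \citet{Mau}. The variable $F(\hS)$ is integrable because the log condition number of a Wishart matrix is. On the positive definite cone, $\hS$ has density $e^{-V}$ with $V(S)=\frac n2\tr(\Sigma^{-1}S)-\frac\nu2\log\det S+\text{const}$. Let $e^{2x_1}\ge\dots\ge e^{2x_d}$ be the eigenvalues of $S^{-1}S'$, and put $\Psi(y)=2\nu\log\cosh(y/4)$. Since $\log\cosh$ is nonnegative, even and convex,
\[
V(S)+V(S')-2V\bigl(\tfrac{S+S'}2\bigr)=\nu\sum_i\log\cosh x_i\ge2\nu\log\cosh\tfrac{x_1-x_d}2\ge\Psi\{F(S)-F(S')\}.
\]
With $s=\Psi'(x)>0$, the right side is at least $\Psi(x)+s\{F(S)-F(S')-x\}$. The Pr\'ekopa--Leindler inequality states that $\int f_1\int f_2\le(\int f_3)^2$ for nonnegative functions with $f_1(S)f_2(S')\le f_3\{(S+S')/2\}^2$. Apply it to $f_1=e^{sF-sx+\Psi(x)-V}$, $f_2=e^{-sF-V}$ and $f_3=e^{-V}$, all zero outside the cone. This gives $\E e^{sF}\,\E e^{-sF}\le e^{sx-\Psi(x)}$. By Jensen's inequality $\E e^{s(F-\E F)}\le e^{sx-\Psi(x)}$, and Markov's inequality finishes the proof.
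\end{proof}

We also use the following bound \citep[Theorem~6.1]{Wai}. If $\mathbf G$ is an $N\times k$ standard Gaussian matrix, then
\begin{equation}\label{eq:sv}
\Pr\bigl\{\|(\mathbf G^\top\mathbf G)^{1/2}-\sqrt N I\|_{\op}>\sqrt k+x\bigr\}\le2e^{-x^2/2}.
\end{equation}

\subsection{Ties under Wishart and Gaussian noise}

\begin{lemma}[Ordered overlaps]\label{lem:overlap}
Let $a,l\in\R^p$ be nonincreasing, and let $P$ be diagonal with nonincreasing entries. Let the orthogonal matrix $O=(o_1,\dots,o_p)$ have Haar density proportional to $\exp\tr\{\diag(a)O\diag(l)O^\top\}$. Then $\E\,o_i^\top Po_i$ is nonincreasing in $i$.
\end{lemma}
\begin{proof}
By continuity, it suffices to treat $a$ with distinct entries and almost every $l$. Run a symmetric matrix Brownian motion from $\diag(a)$, with increment density proportional to $\exp\{-\tr(B^2)/(2t)\}$. Given that its ordered eigenvalues at time $1$ equal $l$, its eigenvectors have the stated law, up to signs.

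The eigenvalues $l_i(t)$ never collide. Given their paths, the conditional means $f_i(t)$ of $o_i(t)^\top Po_i(t)$ solve
\[
\dot f_i=\sum_{k\ne i}c_{ik}(f_k-f_i),\qquad c_{ik}=\tfrac12\{l_i(t)-l_k(t)\}^{-2},\qquad f_i(0)=P_{ii}.
\]
This is the one-particle eigenvector moment flow of \citet{BY}. The differences $d_i=f_i-f_{i+1}$ solve a linear system with continuous coefficients. The coefficient of $d_j$ in $\dot d_i$ is
\[
\sum_{k\le j}(c_{ik}-c_{i+1,k})\quad\text{if }j<i,\qquad\sum_{k>j}(c_{i+1,k}-c_{ik})\quad\text{if }j>i .
\]
Both are nonnegative because the eigenvalues are ordered. A linear system with nonnegative off-diagonal coefficients preserves nonnegativity, so $d_i(1)\ge0$. Now average over the paths given $l(1)$.
\end{proof}

Recall that $G(S)=\frac12\log\{l_1(S)/l_2(S)\}$.

\begin{lemma}[Wishart noise]\label{lem:mult}
Let $D$ be diagonal with $D_{11}=D_{22}\ge\dots\ge D_{pp}>0$, and let $\mathsf W\sim\mathcal W_p(k)$ with $k\ge p$. Put $k_+=k$ and $k_-=k-p+2$. For $x\ge0$,
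\[
\Pr\{G(D\mathsf W^{\pm1}D)>x\}\le(\cosh x)^{-(k_\pm-1)} .
\]
If $k_\pm>3$, then $\E G(D\mathsf W^{\pm1}D)\le\sqrt{2/(k_\pm-3)}$.
\end{lemma}
\begin{proof}
Let $P$ project onto the first two coordinates. For $s\ge0$, put $D(s)=e^{sP}D$ and $S(s)=D(s)\mathsf W^{\pm1}D(s)$. The function $s\mapsto G\{S(s)\}$ is $1$-Lipschitz. For each $s$, its derivative is almost surely $o_1^\top Po_1-o_2^\top Po_2$, where $o_i$ are the eigenvectors of $S(s)$.

Given the eigenvalues $l_i$, the eigenvectors have a law of the form in Lemma~\ref{lem:overlap}. The two sequences are $(-D_{ii}(s)^{-2}/2)$ and $(l_i)$ for the plus sign, and $(D_{ii}(s)^2/2)$ and $(-1/l_i)$ for the minus sign. So the derivative has nonnegative conditional mean. Hence $\E\phi(G\{S(s)\})$ is nondecreasing in $s$ for every smooth, bounded, Lipschitz, nondecreasing $\phi$.

As $s\to\infty$, $G\{S(s)\}$ converges to $G$ of the upper left $2\times2$ block of $\mathsf W^{\pm1}$. This block, or its inverse, has law $\mathcal W_2(k_\pm)$. For that law, $1/\cosh G=2\sqrt{l_1l_2}/(l_1+l_2)$ is $\mathrm{Beta}(k_\pm-1,1)$ \citep[Section~10.7]{A03}. This gives the tail bound. The limit has $\E\sinh^2G=2/(k_\pm-3)$, which gives the mean bound.
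\end{proof}

Part (i) of the next lemma goes back to a conjecture of \citet{PO}, proved in strict form in \citet{Mono}. We include a short proof of the form that we need.

\begin{lemma}[Gaussian noise]\label{lem:add}
Let $q\ge p\ge2$. Let $A\in\R^{q\times p}$ have singular values $a_1\ge\dots\ge a_p$. Let $s_1\ge\dots\ge s_p$ be those of $A+\mathbf G$, where $\mathbf G$ is standard Gaussian.
\begin{enumerate}
\item[(i)] The vector $s$ is stochastically nondecreasing in $a$, in the coordinatewise order.
\item[(ii)] If $a_1=a_2$, then $\E(s_1-s_2)\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $A$ diagonal.

(i) First let $q=p$, and write $A+\mathbf G=U\diag(s)V^\top$, choosing the common signs of the columns at random. Almost surely $\partial s_i/\partial a_k=U_{ki}V_{ki}$. Given $s$, the pair $(U,V)$ has Haar density proportional to $\exp(\sum_{j,l}a_js_lU_{jl}V_{jl})$. Expand the exponential. Then $\E(U_{ki}V_{ki}\mid s)$ is a nonnegative combination of terms
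\[
\iint\mathsf m(U)\,\mathsf m(V)\,dU\,dV=\Bigl\{\int\mathsf m(U)\,dU\Bigr\}^2,
\]
where $\mathsf m$ is a monomial. Hence $\partial\,\E\phi(s)/\partial a_k\ge0$ for smooth, Lipschitz, nondecreasing $\phi$.

If $q>p$, let $s'$ be the singular values of the top $p$ rows. Then $(s_i^2)$ has the law of the spectrum of $\diag(s')^2+\mathsf W$, with $\mathsf W\sim\mathcal W_p(q-p)$ independent. This spectrum is nondecreasing in $s'$.

(ii) Put $y=s_1-s_2$. If $p=q=2$, then $y^2=\|A+\mathbf G\|_{\Frob}^2-2|\det(A+\mathbf G)|$. Since $\E\det(A+\mathbf G)=\det A$, we get $\E y^2\le(a_1-a_2)^2+4$.

Otherwise, consider the set of matrices with $s_1>s_2>s_3$, where $s_3=0$ if $p=2$. Its complement is a finite union of manifolds of codimension at least two. So a matrix Brownian motion started in the set never leaves it. On the set, $s_1$ and $s_2$ are smooth, with orthonormal gradients and Laplacians
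\[
\nabla^2s_i=\frac{q-p}{s_i}+\sum_{j\ne i}\Bigl(\frac1{s_i-s_j}+\frac1{s_i+s_j}\Bigr).
\]
Thus $\nabla^2y\le2/y$, $|\nabla y|^2=2$, and $\nabla^2(y^2)\le8$. It\^o's formula, localization and Fatou's lemma give $\E y^2\le(a_1-a_2)^2+4$. By continuity this holds for every $A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}\label{app:gap}
\begin{proof}
Write $\widehat\theta_\ell=\theta_\ell(\hS)$. We first prove two claims:
\begin{equation}\label{eq:claims}
\E\widehat\theta_2\text{ is nondecreasing in }(\lambda_\ell),\qquad\qquad \E g(\hS)\le6/\sqrt\nu\ \text{ if }\lambda_1=\lambda_2 .
\end{equation}
Both are symmetric in the views, so assume $p\le q$. The expectations are continuous in $\Sigma$, by \eqref{eq:lip} and dominated convergence. So assume also $\lambda_p>0$.

\paragraph{A three-step representation.}
After linear maps on the views, $Y\sim N(0,I_q)$, and the $\ell$-th coordinate of $X$ is $\sinh\theta_\ell$ times that of $Y$ plus independent standard normal noise. Regress $X$ on $Y$. The numbers $\sinh^2\widehat\theta_\ell$ are the eigenvalues of the fitted sum-of-squares matrix relative to the residual one. This yields a Markov chain $\theta\to a\to s\to\widehat\theta$, with independent noise at each step:
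\begin{enumerate}
\item $(a_\ell^2)$ is the spectrum of $\diag(\sinh\theta)\mathsf W_1\diag(\sinh\theta)$, where $\mathsf W_1\sim\mathcal W_p(n)$.
\item $s$ is obtained from $a$ as in Lemma~\ref{lem:add}.
\item $(\sinh\widehat\theta_\ell)$ are the singular values of $\diag(s)\mathsf W_2^{-1/2}$, where $\mathsf W_2\sim\mathcal W_p(n-q)$.
\end{enumerate}
Steps 1 and 3 are nondecreasing in their input for fixed noise. Step 2 is stochastically nondecreasing. This proves the first claim.

\paragraph{The mean gap at a tie.}
Let $\psi(x)=\arsinh(x/\sqrt\nu)$. We use $\arsinh x-\arsinh y\le\log(x/y)$ for $x\ge y>0$. At steps 3 and 2 we compare the input with the one in which the first entry is lowered to the second.

In step 3, fix $s$ and replace $s_1$ by $x\in[s_2,s_1]$. Put $w=(\mathsf W_2^{-1})_{11}$, so that $\E w=1/\nu$. The largest singular value is $\sqrt w$-Lipschitz in $x$ and is at least $x\sqrt w$. Thus $\partial\widehat\theta_1/\partial x\le\{w/(1+x^2w)\}^{1/2}$. This bound is concave in $w$, so its mean is at most $\psi'(x)$. Also, $\widehat\theta_2$ is nondecreasing in $x$. Lemma~\ref{lem:mult} applies at $x=s_2$, with $k_--3=\nu$. Hence
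\[
\E\{g(\hS)\mid s\}\le\psi(s_1)-\psi(s_2)+\sqrt{2/\nu}.
\]

In step 2, fix $a$ and replace $a_1$ by $x\in[a_2,a_1]$. Then $s_1$ is $1$-Lipschitz in $x$, and $s_1\ge|x+\zeta|$ with $\zeta=\mathbf G_{11}$. We have $\sqrt{\nu+x^2}\le\sqrt{\nu+(x+\zeta)^2}+\max(-\zeta,0)$ and $\E\max(-\zeta,0)<0.4$. Therefore $\E\psi'(s_1)\le1.4\,\psi'(x)$. By Lemma~\ref{lem:add}(i), $\E\psi(s_2)$ is nondecreasing in $x$. Using Lemma~\ref{lem:add}(ii) at $x=a_2$ and $\psi'\le\nu^{-1/2}$, we get
\[
\E\{\psi(s_1)-\psi(s_2)\mid a\}\le1.4\{\psi(a_1)-\psi(a_2)\}+2/\sqrt\nu .
\]

In step 1, if $\theta_1=\theta_2$, Lemma~\ref{lem:mult} gives $\E\{\psi(a_1)-\psi(a_2)\}\le\E\log(a_1/a_2)\le\sqrt{2/\nu}$. Since $\sqrt2+2+1.4\sqrt2<6$, the second claim follows.

\paragraph{Conclusion.}
Return to general $p,q,\Sigma$, in canonical coordinates. Let $\E^\circ$ refer to the model in which the correlation of $\xi$ and $\eta$ is lowered to $\lambda_2$. This does not change the law of $(X_-,Y)$. By \eqref{eq:claims},
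\[
\E\theta_1(\hS_-)=\E^\circ\theta_1(\hS_-)\le\E^\circ\widehat\theta_1\le\E^\circ\widehat\theta_2+6/\sqrt\nu\le\E\widehat\theta_2+6/\sqrt\nu .
\]
By \eqref{eq:lip}, both $S\mapsto\theta_1(S_-)-\theta_2(S)$ and $S\mapsto g(S)$ satisfy the hypothesis of Lemma~\ref{lem:conc}. Apply it with $x=4\arcosh(\beta^{-1/(2\nu)})$.
\end{proof}

\subsection{Perturbation of the leading direction}

\begin{lemma}[Expansion relative to the standard error]\label{lem:pert}
Let $S\succ0$ have $\delta=\delta(S)>0$, and evaluate all canonical quantities at $S$. Let $\epsilon=\|H\|_{S,\op}\le\delta/20$. Then $g(S+H)>0$, and $S+H$ has a leading direction $u'$ scaled so that $u_1^\top S_Xu'=1$. There is a linear functional $L_S$, depending on $c$, such that
\begin{equation}\label{eq:pert}
|c^\top u'-c^\top u_1-L_S(H)|\le32\,\sigma_c(S)\,\epsilon^2/\delta,\qquad|L_S(H)|\le3\,\sigma_c(S)\,\epsilon .
\end{equation}
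The norm of $L_S$ with respect to $\|\cdot\|_{S,t}$ is $\sigma_c(S)$, and
\begin{equation}\label{eq:sigbound}
\sigma_c(S)\le2(c^\top S_X^{-1}c)^{1/2}/\delta .
\end{equation}
\end{lemma}
\begin{proof}
\emph{The eigenvalue equation.} Take the vectors $(u_\ell,\pm v_\ell)/\sqrt{2(1\mp\lambda_\ell)}$ for $\ell\le\min(p,q)$, and the remaining vectors $(u_\ell,0)$ or $(0,v_\ell)$. They form a $JSJ$-orthonormal eigenbasis $w_1,\dots,w_d$ of the pencil $(S,JSJ)$. Let $w_1,w_2$ be the two vectors with $\ell=1$, with signs $+$ and $-$. Put $\Gamma_k^2=e^{-2\theta_1}w_k^\top Sw_k$ and $\Gamma=\diag(\Gamma_k)$. Then $\Gamma_1=1$, and $1-\Gamma_k^2\ge\delta$ for $k\ge2$.

Let $h$ be the matrix of the form $H$ in the $S$-normalized version of this basis, and let $\bar h_{kl}=w_k^\top JHJw_l$. Up to order and signs, the vectors $Jw_k$ are the $S$-normalized basis. So $\bar h$ arises from $h$ by a signed permutation of indices that exchanges $1$ and $2$. Both matrices have operator norm $\epsilon$.

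A top eigenvector $\sum_kx_kw_k$ of the perturbed pencil satisfies $(I+\bar h)x=\mu\Gamma(I+h)\Gamma x$. By \eqref{eq:lip}, $|\mu-1|\le2\epsilon/(1-\epsilon)\le2.11\epsilon$. Equivalently,
\[
(I-\Gamma^2)x=\mathsf Ex,\qquad\mathsf E=\Gamma h\Gamma-\bar h+(\mu-1)\Gamma(I+h)\Gamma,\qquad\|\mathsf E\|_{\op}\le4.22\epsilon .
\]
Let the subscript $\perp$ set the first coordinate to zero. Put $y=(I-\Gamma^2)x=(\mathsf Ex)_\perp$, so that $|x_\perp|\le|y|/\delta$. If $x_1=0$, then $|y|\le0.211|y|$ and $x=0$. Hence the top eigenvalue is simple, and we may take $x_1=1$. Put $y_0=(\Gamma he_1-\bar he_1)_\perp$. Then $|y_0|\le2\epsilon$ and $|y-y_0|\le2.11\epsilon^2+4.22\epsilon|y|/\delta$. It follows that
\[
|y|\le2.67\epsilon,\qquad|y-y_0|\le13.4\epsilon^2/\delta .
\]

Let $w_{k,X}$ be the $X$ part of $w_k$. Set $b_1=b_2=0$, and $b_k=\sqrt{2(1-\lambda_1)}\,c^\top w_{k,X}/(1-\Gamma_k^2)$ for $k\ge3$. Reading off the $X$ part of the eigenvector gives
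\[
c^\top u'=c^\top u_1+\frac{b^\top y}{1+e^{-\theta_1}x_2},\qquad|x_2|\le2.67\epsilon/\delta<0.134 .
\]
Define $L_S(H)=b^\top y_0$. Then $|L_S(H)|\le2|b|\epsilon$, and the remainder in \eqref{eq:pert} is at most $(13.4+2.67^2/0.866)|b|\epsilon^2/\delta\le22|b|\epsilon^2/\delta$.

For $k\ge3$, the numbers $h_{k1}$ and $\bar h_{k1}$ are, up to sign, distinct entries of $h$ below the diagonal. So the norm $\sigma_0$ of $L_S$ with respect to $\|\cdot\|_S$ satisfies
\[
|b|^2\le\sigma_0^2=\sum_kb_k^2(1+\Gamma_k^2)\le2|b|^2\le4\,c^\top S_X^{-1}c/\delta^2 .
\]

\emph{The norm with unpaired data.} The functional $L_S$ is the derivative of $c^\top u'$ at $H=0$. Differentiating the CCA equations gives $L_S=\sum_{\ell\ge2}(c^\top u_\ell)L_\ell$, where
\[
L_\ell(H)=\frac{\lambda_1u_\ell^\top H_{XY}v_1+\lambda_\ell u_1^\top H_{XY}v_\ell-\lambda_1^2u_\ell^\top H_Xu_1-\lambda_1\lambda_\ell v_\ell^\top H_Yv_1}{\lambda_1^2-\lambda_\ell^2},
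\]
and terms with a zero factor $\lambda_\ell$ are omitted. The squared norm of $L_S$ with respect to $\|\cdot\|_{S,t}$ is its variance under the density proportional to $\exp(-\|H\|_{S,t}^2/2)$. When $t_X=t_Y=0$, this Gaussian matrix has the covariance of $ZZ^\top$ for $Z\sim N(0,S)$. A positive $t_W$ amounts to conditioning on a noisy copy of $H_W$. In canonical coordinates, its noise variance is $1/t_W$ per off-diagonal entry.

The entries that appear in $L_\ell$ are independent of all other entries. By Isserlis' formula, $L_\ell(H)$ has the variance \eqref{eq:tau} with $\gamma_X=\gamma_Y=0$. The entries $u_\ell^\top H_Xu_1$ and $v_\ell^\top H_Yv_1$ have variance $1$ and covariance $\rho=\lambda_1\lambda_\ell$. Their covariances with $L_\ell(H)$ are $(a_X,a_Y)=(\lambda_\ell,\lambda_1)\,\lambda_\ell(1-\lambda_1^2)/(\lambda_1^2-\lambda_\ell^2)$. So conditioning reduces the variance by
\[
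\frac{\gamma_Xa_X^2+\gamma_Ya_Y^2-2\gamma_X\gamma_Y\rho a_Xa_Y}{1-\gamma_X\gamma_Y\rho^2}.
\]
This gives \eqref{eq:tau}, and the norm is $\sigma_c(S)$. The reduction is largest at $\gamma_X=\gamma_Y=1$. There the remaining fraction of the variance is $(1-\lambda_\ell^2)/(1-\lambda_1^2\lambda_\ell^2)\ge1/2$. Thus $\sigma_0/\sqrt2\le\sigma_c(S)\le\sigma_0$, and \eqref{eq:pert} and \eqref{eq:sigbound} follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wald}]
Apply Lemma~\ref{lem:pert} at $\tS$. If $\|H\|_{\tS,t}\le\varrho$, then $\epsilon\le\sqrt2\varrho<\widetilde\delta/20$, and the remainder is at most $64\widetilde\sigma_c\varrho^2/\widetilde\delta$. Under \eqref{eq:wald}, $c^\top u'$ therefore has no zero on this ball or on a slightly larger one. For the converse, $L_{\tS}$ takes both values $\pm\varrho\widetilde\sigma_c$ on the ball. Since $c^\top u'$ is continuous in $H$, it has a zero there.
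\end{proof}

\section{Inference for leading canonical directions}
The test is invariant under invertible linear maps of each view, with $c$ transformed accordingly. We therefore use canonical coordinates for $\Sigma$, in which the chosen leading direction is $e_1$ and $\|c\|_*=|c|$.

\subsection{Conditional Gaussian structure}
Bold letters denote data matrices, with observations in rows. Put $\mathbf Z_-=(\mathbf X_-,\mathbf Y_-)$. Let $C$ be the covariance matrix of $(\xi,\eta)$, and put $\Xi=(\boldsymbol\xi,\boldsymbol\eta)C^{-1/2}$. Let $\Pi_Z,\Pi_X,\Pi_Y$ project onto the column spaces of $\mathbf Z_-,\mathbf X_-^U,\mathbf Y_-^U$. Define
\[
\omega=(\Pi_Z\Xi,\ \Pi_X\boldsymbol\xi^U,\ \Pi_Y\boldsymbol\eta^U),\qquad E=\Xi^\top(I-\Pi_Z)\Xi\sim\mathcal W_2(\nu+3),\qquad m=\lambda_{\min}(E).
\]
Let $\mathcal F$ be generated by $\mathbf Z_-,\mathbf X_-^U,\mathbf Y_-^U$ and the residuals $(I-\Pi_Z)\Xi$, $(I-\Pi_X)\boldsymbol\xi^U$, $(I-\Pi_Y)\boldsymbol\eta^U$. Given $\mathcal F$, the vector $\omega$ is standard Gaussian in a Euclidean space, and the data are affine functions of it.

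Let $R$ be the diagonal matrix that changes the signs of $\xi$ and $\eta$. Replacing $\omega$ by $-\omega$ changes the sign of the inner products between these variates and the other variables. It preserves all other inner products. Hence
\begin{equation}\label{eq:reflect}
A_W(-\omega)=R_WA_W(\omega)R_W,\qquad S_s(-\omega)=RS_s(\omega)R .
\end{equation}

\begin{lemma}[From Gaussian distance to observable distance]\label{lem:move}
Fix $\mathcal F$ and let $|\omega'-\omega|\le r\sqrt m$. Mark quantities evaluated at $\omega'$ with a prime. Then
\[
e^{-r}\hS\preceq\hS'\preceq e^r\hS,\qquad\|\hS'-\hS\|_{\hS}\le r+r^2,\qquad\|\tS'-\tS\|_{\hS,t}\le re^{5r}(1+3\hk).
\]
\end{lemma}
\begin{proof}
Write $\omega'-\omega=(\zeta_Z,\zeta_X,\zeta_Y)$ and $r_W=|\zeta_W|/\sqrt m$, so that $\sum_Wr_W^2\le r^2$.

\emph{Paired data.} The columns of $\zeta_Z$ lie in the column space of $\mathbf Z_-$. So $\mathbf Z'=\mathbf Z(I+N)$ with $N^2=0$. For $K=\hS^{1/2}N\hS^{-1/2}$, we have $K^2=0$ and
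\[
\hS^{-1/2}\hS'\hS^{-1/2}=(I+K)^\top(I+K).
\]
The $(\xi,\eta)$ block of $(\mathbf Z^\top\mathbf Z)^{-1}$ is $(C^{1/2}EC^{1/2})^{-1}$. Therefore
\[
\|K\|_{\Frob}^2=\tr\{(\mathbf Z'-\mathbf Z)(\mathbf Z^\top\mathbf Z)^{-1}(\mathbf Z'-\mathbf Z)^\top\}=\tr(\zeta_ZE^{-1}\zeta_Z^\top)\le r_Z^2 .
\]
Since $K^2=0$, the matrix $I+K$ is orthogonally similar to a direct sum of an identity and blocks $\bigl(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\bigr)$ with $0\le k\le r$. These have singular values $\exp\{\pm\arsinh(k/2)\}$, which gives the first assertion. Also $\tr K^2=0$, so $\|K+K^\top\|_{\Frob}^2=2\|K\|_{\Frob}^2$. This gives $\|\hS'-\hS\|_{\hS}\le r_Z+r_Z^2$.

\emph{Unpaired data.} Put $U=\mathbf X^U(\mathbf X^\top\mathbf X)^{-1/2}$, so that $A=U^\top U=\hS_X^{-1/2}A_X\hS_X^{-1/2}$. Put $a_0=(\mathbf X^\top\mathbf X)^{-1/2}e_1$. Then $|a_0|^{-2}$ is the residual sum of squares of $\boldsymbol\xi$ on $\mathbf X_-$. It is at least the residual sum of squares on $\mathbf Z_-$, and hence at least $m$. Keeping the whitening matrix fixed, $U$ changes by $\zeta a^\top$, where $a=a_0/|a_0|$ and $|\zeta|\le r_X$. Since $\zeta$ lies in the column space of $\mathbf X_-^U$, we can write $\zeta=Ux$ with $x\perp a$. With $b=Ax$, the change in $A$ is $ab^\top+ba^\top+|\zeta|^2aa^\top$.

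Let $s_-\le s_+$ be the extreme eigenvalues of $A^{1/2}$. Both lie within $\widehat e_X$ of $\sqrt{t_X}$. We have $|b|\le s_+r_X$. Since $|s^2-s_-s_+|\le(s_+-s_-)s$ on $[s_-,s_+]$,
\[
|a^\top b|=|a^\top(A-s_-s_+I)x|\le(s_+-s_-)|A^{1/2}x|\le2\widehat e_Xr_X .
\]
Now $\frac12\|ab^\top+ba^\top\|_{\Frob}^2=|b|^2+(a^\top b)^2$. Hence $\|A_X'-A_X\|_{\hS_X}\le(\sqrt{t_X}+3\widehat e_X)r_X+r_X^2$, and likewise for $Y$. For symmetric $B$ and $W=X,Y$, we have $\|B_W\|_{\hS_W}\le\|B\|_{\hS,t}/\sqrt{1+t_W}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:data}
\sum_W\|B_W\|_{\hS_W}\|A_W'-A_W\|_{\hS_W}\le r(1+r+3\hk_2)\|B\|_{\hS,t}.
\end{equation}

\emph{The estimator.} Put $H=\tS'-\tS$. Subtracting \eqref{eq:score} at $\omega$ from \eqref{eq:score} at $\omega'$ gives
\begin{equation}\label{eq:diff}
\langle B,H\rangle_{\hS',t}=\sum_W\langle B_W,A_W'-A_W\rangle_{\hS_W'}+\sum_W\bigl\{\langle B_W,M_W\rangle_{\hS_W'}-\langle B_W,M_W\rangle_{\hS_W}\bigr\}.
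\end{equation}
To bound a term of the last sum, whiten by $\hS_W$, and let $Q$ be the inverse of the whitened $\hS_W'$. Then $\|Q\|_{\op}\le e^r$ and $\|Q-I\|_{\Frob}\le\sqrt2e^r(r+r^2)$. Since $QMQ-M=(Q-I)MQ+M(Q-I)$, the last sum is at most
\begin{equation}\label{eq:weights}
2e^{2r}(r+r^2)\hk_1\|B\|_{\hS,t}
\end{equation}
in absolute value. Take $B=H$. The norms at $\hS$ and $\hS'$ differ by a factor of at most $e^r$, so
\[
\|H\|_{\hS,t}\le e^{4r}r\{1+r+3\hk_2+2(1+r)\hk_1\}\le re^{5r}(1+3\hk).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:level}}
\begin{proof}
On $\mathcal S$ we have $g(\hS)>g_\beta$. So the statement about ties follows from Proposition~\ref{prop:gap}. By the same proposition, the event $\mathcal G=\{\theta_1(\hS_-)-\theta_2(\hS)\le g_\beta\}$ has probability at least $1-\beta$. It remains to show that, for each $c$ with first coordinate zero,
\begin{equation}\label{eq:goal}
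\Pr(\mathcal S\cap\mathcal G\cap\{T_c>\varrho\})\le\bar F_\nu(r).
\end{equation}

Condition on $\mathcal F$. Let $\mathcal O$ be the set of $\omega$ such that every $S_s$, $0\le s\le1$, is positive definite with $g(S_s)>0$, and $u_1(\hS)$ has nonzero first coordinate. This set is open, and it is symmetric by \eqref{eq:reflect}. The leading direction of $S_s(\omega)$ is a continuous map from $\mathcal O\times[0,1]$ to projective space. By homotopy lifting, it has a unique continuous lift $u(\omega,s)$ to the unit sphere whose first coordinate is positive at $s=0$. Uniqueness and \eqref{eq:reflect} give $u(-\omega,s)=-R_Xu(\omega,s)$. Since $R_Xc=c$, the function $f(\omega)=c^\top u(\omega,1)$ is continuous and odd on $\mathcal O$.

Let $\omega$ belong to the event in \eqref{eq:goal}, and let $|\omega'-\omega|\le r\sqrt m$. By Lemma~\ref{lem:move} and $S_s\succeq(1-\hk)\hS$,
\[
\|S_s'-S_s\|_{S_s}\le\varrho\quad(0\le s\le1),\qquad\|\tS'-\tS\|_{\tS,t}\le\varrho .
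\]
Because $\varrho\le1/4$, each $S_s'$ is positive definite, and \eqref{eq:lip} gives
\[
g(S_s')\ge g(S_s)-2\artanh(\sqrt2\varrho)\ge g(S_s)-3\varrho>0 .
\]
The first assertion of Lemma~\ref{lem:move}, together with \eqref{eq:lip} and $\mathcal G$, gives
\[
\theta_1(\hS')-\theta_1(\hS_-')\ge\theta_1(\hS)-\theta_1(\hS_-)-2r\ge g(\hS)-g_\beta-2r>0 .
\]
If $u_1(\hS')$ had first coordinate zero, the left side would vanish. So $\omega'\in\mathcal O$. Finally, $T_c>\varrho$ implies $\tS'\notin\mathcal H_c$, so $f(\omega')\ne0$.

By Lemma~\ref{lem:odd}, the event in \eqref{eq:goal} has conditional probability at most $2\{1-\Phi(r\sqrt m)\}$. The expectation of this bound is $\bar F_\nu(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eff}}
\begin{proof}
Since $\limsup\lambda_1<1$, the matrix $\Sigma$ is well conditioned in canonical coordinates, $g$ is bounded, $\delta\asymp g$, and $d=o(n)$. Choose deterministic $\epsilon$ with $\sqrt{d/n}\ll\epsilon\ll\delta$.

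\emph{The gap check.} By \eqref{eq:sv}, the quantities $\|\hS-\Sigma\|_{\op}$, $\|D_W\|_{\op}$ and $\hk_2$ are $O_p(\sqrt{d/n})$. In the coordinates of \eqref{eq:onestep},
\[
\max_{W=X,Y}\|M_W\|_{\op}\le\max_{W=X,Y}\|D_W\|_{\op}\big/\{1-\lambda_1^2(\hS)\},
\]
so $\hk_1=O_p(\sqrt{d/n})$ too. Hence the event
\[
\mathcal E=\{\hk\le\epsilon,\ \ m\ge n/2,\ \ \|S_s-\Sigma\|_{\Sigma,\op}\le\epsilon\text{ for all }s\}
\]
has probability tending to one. On it, $g(S_s)/g\to1$ uniformly and $\sqrt n\varrho\to z$. Also $g_\beta=o(g)$. Thus $\Pr(\mathcal S)\to1$. By Proposition~\ref{prop:wald}, the test compares $\sqrt n|c^\top\widetilde u|$ with $\{z+o_p(1)\}\widetilde\sigma_c$, uniformly in $c$.

\emph{Stability of the gradient.} Assume the hypothesis of (i). Write $\sigma=\sigma_c(\Sigma)$ and $L=L_\Sigma$. Near $\Sigma$, let $F(S)=c^\top u_1(S)/e_1^\top u_1(S)$. For $\|S-\Sigma\|_{\Sigma,\op}\le3\epsilon$, Lemma~\ref{lem:pert} gives
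\begin{equation}\label{eq:atSigma}
F(S)=F(\Sigma)+L(S-\Sigma)+O(\sigma\epsilon^2/\delta),\qquad F(S)=O(\sigma\epsilon).
\end{equation}
Applying \eqref{eq:pert} and \eqref{eq:sigbound} to all vectors $c$ shows that, in that lemma, a perturbation of size $x$ moves the direction by $O(x/\delta)$. In particular, $u_1(S)=e_1+O(\epsilon/\delta)$ for a suitable sign.

Now let $\|S-\Sigma\|_{\Sigma,\op}\le\epsilon$ and $x=\|H\|_\Sigma\le\epsilon$. Apply Lemma~\ref{lem:pert} at $S$, and divide $c^\top u'$ by $e_1^\top u'=e_1^\top u_1(S)+O(x/\delta)$. Using $c^\top u_1(S)=O(\sigma\epsilon)$, we get
\[
F(S+H)-F(S)=L_S(H)+O\bigl[\{\sigma+\sigma_c(S)\}x\epsilon/\delta\bigr].
\]
Compare this with \eqref{eq:atSigma} when $x=\epsilon$. It follows that $L_S-L$ has norm $O[\{\sigma+\sigma_c(S)\}\epsilon/\delta]$ with respect to $\|\cdot\|_\Sigma$, and hence with respect to the larger norm $\|\cdot\|_{\Sigma,t}$. Also $\|\cdot\|_{S,t}=\{1+O(\epsilon)\}\|\cdot\|_{\Sigma,t}$. Therefore, uniformly in such $S$ and $H$,
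\begin{equation}\label{eq:stable}
\sigma_c(S)/\sigma\to1,\qquad F(S+H)-F(S)=L(H)+o(\sigma\|H\|_\Sigma).
\end{equation}

\emph{Linearization.} Let $B$ represent $L$, so that $L(H)=\langle B,H\rangle_{\Sigma,t}$ and $\|B\|_{\Sigma,t}=\sigma$. Put
\[
\mathcal L=\sum_W\langle B_W,A_W-t_W\Sigma_W\rangle_{\Sigma_W},\qquad f=F(\tS)-F(\Sigma)-\mathcal L .
\]
The variable $\mathcal L$ is a sum of independent centered Gaussian quadratic forms, with total variance $\sigma^2/n$. Each has variance at most $\sigma^2/n^2$ and kurtosis at most $15$. By Lyapunov's theorem, $\sqrt n\mathcal L/\sigma\rightsquigarrow N(0,1)$.

The formula for $L_\ell$ gives $L(RHR)=-L(H)$, so $RBR=-B$. By \eqref{eq:reflect}, $f$ is then odd in $\omega$ on the open symmetric set where $F(\tS)$ is defined. Fix $M>0$, let $\omega\in\mathcal E$, and let $|\omega'-\omega|\le M$. Lemma~\ref{lem:move} applies with a radius of order $n^{-1/2}$. So $H=\tS'-\tS$ has $\|H\|_{\Sigma,t}=O(n^{-1/2})$, and $f(\omega')$ is defined. In \eqref{eq:diff}, replace $\hS'$ by $\Sigma$ on the left and in the first sum. By \eqref{eq:data} and \eqref{eq:weights}, this gives
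\[
L(H)=\mathcal L'-\mathcal L+O(\epsilon\sigma/\sqrt n).
\]
With \eqref{eq:stable}, we get $f(\omega')-f(\omega)=o(\sigma/\sqrt n)$ uniformly on the ball. By Lemma~\ref{lem:odd}, with probability at least $2\Phi(M)-1-o(1)$, the event $\mathcal E$ holds and the ball contains a zero of $f$. Since $M$ is arbitrary, $f=o_p(\sigma/\sqrt n)$. Therefore
\begin{equation}\label{eq:linear}
\sqrt n\,|c^\top\widetilde u|/\widetilde\sigma_c=\sqrt n\,|c^\top u_1+\mathcal L|/\sigma+o_p(1),
\end{equation}
which proves (i).

Under the null, the first-order term of \citet{TL} is linear in the matrices $A_W-t_W\Sigma_W$ and has mean $L(H)$ under $\Sigma+H$. Its covariance with $\mathcal L$ is therefore $L(B)/n=\sigma^2/n$, which is also its variance. So it equals $\mathcal L$, and the two tests agree asymptotically.

(ii) Take $\Sigma^\pm=\Sigma\pm\mu B/(\sigma\sqrt n)$. By \eqref{eq:stable}, these matrices satisfy the hypothesis of (i) with limit $\mu$. The score in direction $B$ is $n\mathcal L$, and the perturbation has Frobenius norm $O(n^{-1/2})$. Expanding the Gaussian log-likelihood gives the log-likelihood ratios $\pm\mu\sqrt n\mathcal L/\sigma-\mu^2/2+o_p(1)$. The likelihood ratio of the equal mixture thus converges in law to $e^{-\mu^2/2}\cosh(\mu\zeta)$, with $\zeta\sim N(0,1)$. The Neyman--Pearson lemma bounds the average power by $\pi(\mu)+o(1)$.

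(iii) Put $c_0=c-x_0c'$, so that $c-xc'=c_0-(x-x_0)c'$. For a suitable sign, $c'^\top\widetilde u/c'^\top u_1\to1$ in probability. By \eqref{eq:sigbound}, $\widetilde\sigma_{c'}=o_p(\sqrt n|c'^\top u_1|)$. By \eqref{eq:stable} and \eqref{eq:linear}, $\widetilde\sigma_{c_0}/\sigma_{c_0}\to1$ in probability and $c_0^\top\widetilde u=O_p(\sigma_{c_0}/\sqrt n)$. Since $\widetilde\sigma_c$ is a seminorm in $c$, the set $\mathcal C$ lies between two intervals centered at $c^\top\widetilde u/c'^\top\widetilde u$ that both have the stated length.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:rate} and Proposition~\ref{prop:lower}}
\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Here $\nu\asymp n$, $\sqrt ng\to\infty$, $\varrho=O(n^{-1/2})$ and $g_\beta=o(g)$. So \eqref{eq:visible} implies $\Pr(\mathcal S)\to1$. By \eqref{eq:sv}, the eigenvalues of $\hS$ are bounded away from $0$ and $\infty$ with probability tending to one.

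Write $\xi=\lambda_1\eta+(1-\lambda_1^2)^{1/2}\varepsilon$. For $x\in[\theta_2,\theta_1]$, let $\hS(x)$ be the sample covariance matrix obtained on replacing $\xi$ by $\eta\tanh x+\varepsilon/\cosh x$. Then $\hS^\circ=\hS(\theta_2)$ comes from a tied model and has the same submatrix $\hS_-$. By interlacing and Proposition~\ref{prop:gap}, each of $\theta_2(\hS)$, $\theta_1(\hS^\circ)$ and $\theta_2(\hS^\circ)$ is within $O_p(n^{-1/2})$ of $\theta_1(\hS_-)$. Hence
\begin{equation}\label{eq:shift}
\theta_1(\hS)-\theta_1(\hS^\circ)=g(\hS)+O_p(n^{-1/2}),\qquad\theta_2(\hS)-\theta_2(\hS^\circ)=O_p(n^{-1/2}).
\end{equation}

Let $\widehat u=u_1(\hS)$. Passing to the tied sample changes the unit vector $\mathbf X\widehat u/\sqrt n$ by $O(g|e_1^\top\widehat u|)$ and leaves $\mathbf Y$ unchanged. So $\theta_1(\hS)-\theta_1(\hS^\circ)=O(g|e_1^\top\widehat u|)$ whenever this difference is positive, with probability tending to one. By \eqref{eq:visible} and \eqref{eq:shift}, $|e_1^\top\widehat u|$ is thus bounded below with probability tending to one.

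Write $c=c_0+(c^\top u_1)e_1$. By \eqref{eq:sigbound}, both $\widetilde\sigma_c$ and $\widetilde\sigma_{c_0}$ are $O_p(|c|/g)$. If $c_0\ne0$, apply Theorem~\ref{thm:level} and Proposition~\ref{prop:wald} to $c_0$, with $r=M/\sqrt\nu$ for large $M$ and with small fixed $\beta$. This gives $c_0^\top\widehat u=O_p\{|c|/(\sqrt ng)\}$. Under the stated alternative, $\sqrt n|c^\top\widehat u|/\widetilde\sigma_c\to\infty$ in probability, so the test rejects.

In case (a), $\hS(x)-\E\hS(x)$ and its derivative in $x$ are $o_p(1)$ in operator norm, uniformly in $x$. The derivative of $\theta_1+\theta_2$ at $S$ in direction $H$ is $\frac12\tr\{H(P_+-P_-)\}$. Here $P_+$ and $P_-$ are the sums of $ww^\top$ over the $S$-orthonormal eigenvectors of $(S,JSJ)$ for the two largest and the two smallest eigenvalues. These matrices have rank two, and their eigenvalue groups are separated from the rest of the spectrum. By the Davis--Kahan theorem, their sample and population versions differ by $o_p(1)$. Along the population path the derivative in $x$ is $1$, so along the sample path it is $1+o_p(1)$. Integrating and using \eqref{eq:shift} gives $g(\hS)/g\to1$ in probability.

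In case (b), we use the result of \citet{BHPZ}. If $\lambda_\ell$ exceeds the stated threshold, then
\[
\lambda_\ell^2(\hS)\to\lambda_\ell^2(1-y_1+y_1/\lambda_\ell^2)(1-y_2+y_2/\lambda_\ell^2)
\]
in probability. This limit is strictly increasing in $\lambda_\ell$ above the threshold. For any other fixed $\ell$, the limit is the value of the same expression at the threshold. So $g(\hS)$ has a positive limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
As in \citet{Agt}, we rotate eigenvectors. Rotate $(u_1,u_2)$ and $(v_1,v_2)$ by a common angle $\phi$ so that the new leading direction is orthogonal to $c$. Then $|\sin\phi|=|c^\top u_1|/\{(c^\top u_1)^2+(c^\top u_2)^2\}^{1/2}$. The new matrix lies in $\mathcal H_c$ and has the same marginals, so the unpaired samples have the same law. The cross-covariance changes by $\sqrt2(\lambda_1-\lambda_2)|\sin\phi|\le\sqrt2g|\sin\phi|$ in Frobenius norm. Both covariance matrices have eigenvalues in $[a,2]$. Hence the Kullback--Leibler divergence is at most a constant, depending on $a$, times $ng^2\sin^2\phi$. Apply Pinsker's inequality.
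\end{proof}

\section{Inference for the leading principal component}
\begin{proof}[Proof of Theorem~\ref{thm:pca}]
We first show that $S\succ0$ has a leading eigenvector orthogonal to $c$ if and only if $G(D_\tau SD_\tau)=0$ for some $\tau\ge1$. Such an eigenvector $u$ remains an eigenvector of $D_\tau SD_\tau$, with eigenvalue $l_1(S)$. The top eigenvalue on $u^\perp$ moves continuously from $l_2(S)$ to infinity as $\tau$ grows, so a tie occurs. Conversely, a tied top eigenspace of $D_\tau SD_\tau$ contains a vector orthogonal to $c$. It is an eigenvector of $S$, with eigenvalue $l_1(D_\tau SD_\tau)\ge l_1(S)$. The likelihood ratio statistic for a tie at the top is $2n\log\cosh G(\hS)$, so this also justifies the description of $T$.

Rotate so that $\Sigma$ is diagonal and the given leading eigenvector is $e_1$. Let $\hS_-$ omit the first variable. Let $\hS^\circ$ be the sample covariance matrix after multiplying that variable by $\{l_2(\Sigma)/l_1(\Sigma)\}^{1/2}$. Then $l_1(\hS_-)\le l_1(\hS^\circ)$ and $l_2(\hS^\circ)\le l_2(\hS)$. By Lemma~\ref{lem:mult}, with probability at least $1-\beta$,
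\begin{equation}\label{eq:pcagap}
\tfrac12\log\{l_1(\hS_-)/l_2(\hS)\}\le G(\hS^\circ)\le\arcosh(\beta^{-1/(n-1)}).
\end{equation}

Let $\omega$ be the projection of the standardized first data column onto the span of the others. Let $m\sim\chi^2_{n-p+1}$ be its residual sum of squares. Condition on the other columns and the residual. On the open symmetric set $\mathcal O=\{l_1(\hS)>l_1(\hS_-)\}$, the top eigenvalue is simple and its eigenvector $\widehat u$ has nonzero first coordinate. Take that coordinate positive. Then $f=c^\top\widehat u$ is continuous and odd on $\mathcal O$.

Suppose that the test rejects and \eqref{eq:pcagap} holds, and let $|\omega'-\omega|\le r\sqrt m$. The paired-data argument in Lemma~\ref{lem:move} gives $e^{-r}\hS\preceq\hS'\preceq e^r\hS$, while $\hS_-$ is unchanged. So $\omega'\in\mathcal O$. If $f(\omega')=0$, then $G(D_\tau\hS'D_\tau)=0$ for some $\tau\ge1$. This forces $T\le r$, a contradiction. By Lemma~\ref{lem:odd}, the rejection probability is at most $\beta+2\E\{1-\Phi(r\sqrt m)\}=\alpha$.
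\end{proof}

\end{document}
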